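# Reconstructing All Dynamical Currents in a Non-Hermitian Momentum Lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the light leaking from an optical cavity determines, in a single run, the populations, coherences and currents throughout a superradiant momentum lattice. The heterodyne signal is inserted as the cavity field into a Schrödinger equation for one atom. We prove that the mean fraction of atoms outside the resulting orbital is at most $\eta^2t/(\kappa\epsilon)$, where $\eta$ is the Raman coupling, $\kappa$ the cavity decay rate and $\epsilon$ the detection efficiency. The bound holds for any atom number $N$, detuning and trap, and it covers cascaded currents and competing paths that spectral analysis cannot separate. It remains useful for a time longer than that of exponential mean-field bounds by a factor of order $\epsilon N/\ln N$. An exactly solvable configuration shows that no reconstruction has a smaller worst-case constant. Collisions add an exponential factor that is independent of the superradiant gain.

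---

Quantum gases in optical resonators realize lattice models whose tunneling amplitudes are themselves dynamical [1], and momentum states offer a flexible synthetic lattice [2]. Following the currents in such systems is difficult. Microscopes measure them locally but destroy the sample [3], while proposed nondestructive probes address selected currents [4,5]. Rosa-Medina *et al.* [6] realized superradiant tunneling in a momentum lattice and located each event through the frequency of the emitted pulse. This assignment requires tunneling rates well below the recoil frequency. Once the pulses merged into a cascade, the currents had to be inferred from simulations, and long sequences with competing paths were left without a quantitative description. Here, we remove these restrictions for the lattice Hamiltonian of Ref. [6] and reconstruct every current with a proven error bound.

Quantum filtering gives the exact conditional state [7], but for $N$ bosons on $L$ sites it works in dimension $\binom{N+L-1}{N}$. Reduced filters and semiclassical trajectories are far cheaper and are usually validated numerically [8–11]. Simulations of superradiant decay have also found that pairs of emitters nearly factorize along heterodyne trajectories [12]. Rigorous mean-field bounds for collective dissipation grow as $e^{Ct}/N$, with $C$ set by the collective rate [13], and recent results for conditional states concern individually monitored particles [14]. Longer times have been reached for averaged dynamics with phase-space diffusion [15], which does not identify a particular run.

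Our approach drives a copy of the system with the measured signal, as in the synchronization of classical chaos [16] and in many-body state estimation [17]. The copy is a single atom, and we quantify its error with Pickl's counting method [18]. The new element is an exact cancellation that removes the atom number from the growth of this error. It is related to the use of measurement and feedback to mimic interactions or undo noise [19].

We consider $N$ atoms with spin states $|0\rangle,|1\rangle$ coupled to one cavity mode. With $\hbar=1$, the Hamiltonian of Ref. [6] reads

$$
\hat H=-\Delta_c\hat a^\dagger\hat a+\sum_{i=1}^N\big(h_i+\hat a^\dagger V_i+\hat aV_i^\dagger\big),\tag{1}
$$

$$
V=-\sqrt2\,\eta\cos(kx)\big[\cos(kz)\,\sigma_+-\sin(kz)\,\sigma_-\big],\tag{2}
$$

where $\sigma_+=|1\rangle\langle0|$ and $k$ is the recoil momentum. The operator $h$ assigns the energy $\sigma\omega_0+(l^2+m^2)\omega_{\rm rec}$ to the site $|l,m\rangle_\sigma$. Our bounds also allow it to contain any trap. The cavity field decays at rate $\kappa$.

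Frequency alone does not identify a bond in this lattice. In the rotating frame, a hop $(l,m)\to(l+s_1,m+s_2)$ with $s_{1,2}=\pm1$ emits at

$$
\omega=\mp\omega_0-2\omega_{\rm rec}(1+s_1l+s_2m),\tag{3}
$$

with the upper sign for $|0\rangle\to|1\rangle$. Each line is therefore shared by infinitely many bonds. For example, $|0,0\rangle_0\to|1,1\rangle_1$ and $|2,2\rangle_0\to|1,3\rangle_1$ coincide.

We use the full heterodyne record instead. At overall efficiency $0<\epsilon\le1$, it is $dZ=\mu\langle\hat a\rangle dt+dW$, where $\mu=\sqrt{2\kappa\epsilon}$, $dW$ is complex shot noise, and $\langle\cdot\rangle$ denotes the exact conditional expectation. Starting from the initial condensate orbital, we propagate

$$
i\,d\phi=h\phi\,dt+\mu^{-1}\big(V\,dZ^*+V^\dagger dZ\big)\circ\phi .\tag{4}
$$

This is the tight-binding equation of one atom, with the raw photocurrent as the tunneling field. The Stratonovich product $\circ$ corresponds to the limit of a finely sampled signal [20]. Equation (4) is linear and does not involve $N$ or $\Delta_c$.

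Let $\rho_1$ be the one-atom marginal of the exact conditional state. Then $D=1-\langle\phi|\rho_1|\phi\rangle$ is the fraction of atoms outside the reconstructed orbital. Our main result is that, for an initially pure condensate and all $N$, $\Delta_c$, $h$ and $t$,

$$
\mathbb E\,D(t)\le\Lambda(t)\equiv\frac{1}{\kappa\epsilon}\int_0^t\eta^2\,ds,\qquad
\mathbb P\Big[\sup_{s\le t}D(s)\ge y\Big]\le\frac{\Lambda(t)}{y}.\tag{5}
$$

Here, $\mathbb E$ and $\mathbb P$ refer to the distribution of records, so the second inequality controls the whole history of a single run. No mean-field, secular or adiabatic approximation is made. Complete derivations are given in the Supplemental Material.

The mechanism is simple. Superradiance is a feedback loop in which atomic coherence radiates a field and the field builds more coherence. A self-consistent calculation contains this loop and amplifies its own errors. Supplying the measured field cuts the loop and leaves a unitary evolution, which amplifies nothing. The fluctuations that select the timing, phase and path of each pulse are already in the record. Only the action of shot noise on one atom remains.

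Equation (5) controls all local observables together. The distance $\|\rho_1-|\phi\rangle\langle\phi|\|_1$ is at most $2\sqrt D$, which covers every population and coherence. Pairs of atoms factorize up to $2\sqrt{2D}$, establishing in the cavity model the behavior seen numerically in Ref. [12]. If an image at time $t$ finds a fraction $n_\Pi$ of the atoms in a set of sites with projector $\Pi$, then

$$
\mathbb E\big(n_\Pi-\langle\phi|\Pi|\phi\rangle\big)^2\le\tfrac94\,(\Lambda+1/N).\tag{6}
$$

For a bond $b$ from site $r$ to site $r'$, define $B_b=-i(\Pi_{r'}V\Pi_r-\Pi_rV\Pi_{r'})$. The conditional current per atom is $J_b=2\,\mathrm{Re}\langle\hat a^\dagger B_{b,1}\rangle$. We estimate the transfer $Q_b=\int_{t_1}^{t_2}J_b\,dt$ by the Itô integral

$$
Q_b^\phi=\frac2\mu\,\mathrm{Re}\int_{t_1}^{t_2}\langle\phi|B_b|\phi\rangle\,dZ^* .\tag{7}
$$

In terms of the root-mean-square tunneling rate $t_{\rm rms}=\eta\,(\mathbb E\langle\hat a^\dagger\hat a\rangle/8)^{1/2}$, its error obeys

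$$
\mathbb E\,|Q_b-Q_b^\phi|\le6\int_{t_1}^{t_2}t_{\rm rms}\sqrt{\Lambda+1/N}\,dt+\sqrt{\frac{\Lambda(t_2)-\Lambda(t_1)}{8}} .\tag{8}
$$

Any signed sum of bond currents, such as the circulation around a plaquette, obeys the same bound multiplied by four, however many bonds it contains. Neither estimate requires $t_{\rm rms}\ll\omega_{\rm rec}$, and bonds that share a spectral line are distinguished.

These bounds extend far beyond the first pulse. For $|\Delta_c|\lesssim\kappa$, the two-mode model of Ref. [6] gives a pulse delay of order $\kappa\ln N/(N\eta^2)$. A bound of the form $e^{Ct}/N$ expires on this scale. It has to, because the initial condensate is a fixed point of the mean-field equations. Equation (5) is informative for $t\ll\kappa\epsilon/\eta^2$, which is longer by a factor of order $\epsilon N/\ln N$.

For the cavity of Ref. [6], $\kappa=2\pi\cdot1.25$ MHz. The coupling of their three-pulse sequence, $\eta=2\pi\cdot0.62$ kHz, held for 2 ms gives $\Lambda=0.39\%/\epsilon$. The coupling of their cascade simulation, $2\pi\cdot0.50$ kHz, gives $0.25\%/\epsilon$ over the same time. The 5 ms ramp of their seven-pulse sequence gives $1.8\%/\epsilon$. Since Eqs. (6) and (8) involve $\sqrt\Lambda$, they are considerably weaker at these parameters.

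The constant in Eq. (5) cannot be lowered. Take $\omega_0=0$, constant $\eta$, and a condensate pinned at the two points $x=0$, $kz=\pm\pi/4$. For $\Lambda\le1/4$ and any rule that assigns an orbital $\chi$ to the record, we prove

$$
\liminf_{N\to\infty}\mathbb E\big[1-\langle\chi|\rho_1|\chi\rangle\big]\ge\Lambda\Big[1-O(\Lambda)-O\Big(\frac1{\kappa t}\Big)\Big],\tag{9}
$$

uniformly in $\epsilon$ and $\Delta_c$. This includes the best orbital of the exact many-body filter. Equation (4) is thus optimal in the worst case, although a particular lattice trajectory may admit a better estimate.

We identify two limitations. First, Eq. (1) omits collisions, as does the lattice Hamiltonian of Ref. [6]. For a bounded pair interaction $(N-1)^{-1}\sum_{i<j}U_{ij}$, adding the Hartree term to Eq. (4) gives

$$
\mathbb E\,D(t)\le\int_0^te^{6\|U\|(t-s)}\Big[\frac{\eta^2}{\kappa\epsilon}+\frac{\|U\|}{N-1}\Big]ds .\tag{10}
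$$

The superradiant gain is absent from the exponent. The momentum-space interaction of Ref. [6] has $\|U\|\approx2\pi\cdot0.8$ kHz. With $N=10^5$ and $\eta=2\pi\cdot1.2$ kHz, Eq. (10) gives $0.5\%/\epsilon$ after 0.1 ms, or about 70 collective times $\kappa/(N\eta^2)$. It is uninformative for the millisecond ramps of that experiment, so a guarantee there needs faster driving or a lower density.

Second, the Hamiltonian must be calibrated. Its errors, including a neglected dispersive shift, accumulate linearly in $\sqrt{\mathbb E D}$ without being amplified. Known single-atom decoherence can be included at no cost in Eq. (5). All results here are analytical, and we have not applied them to experimental data.

In summary, one linear equation driven by the photocurrent follows the full one-body state of a superradiant momentum lattice, including cascaded currents. The derivation allows the amplitudes and phases of the drives to depend on the past record. The orbital $\phi$ can therefore serve as the state variable for real-time feedback [21], for example in the synthetic gauge fields envisaged in Ref. [6].

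---

# Supplemental Material

## SI. Model and detection

In this section, we connect Eq. (1) to the lattice Hamiltonian and state the assumptions used below.

### Single-particle form of the Hamiltonian

The tunneling term of Ref. [6] multiplies $\hat a^\dagger$ by the one-atom operator

$$
-\frac{\eta}{\sqrt8}\sum_{s_1,s_2=\pm1}\Big[e^{ik(s_1x+s_2z)}\sigma_+-is_2\,e^{-ik(s_1x+s_2z)}\sigma_-\Big].
$$

Carrying out the sum gives Eq. (2). Every matrix element of $V$ between neighboring sites has modulus $\eta/\sqrt8$, and

$$
S\equiv V^\dagger V+VV^\dagger=2\eta^2\cos^2(kx).\tag{S1}
$$

For unequal drives, $S=2\cos^2(kx)[\eta_r^2\cos^2(kz)+\eta_b^2\sin^2(kz)]$, so Eq. (5) holds with $\eta=\max(\eta_r,\eta_b)$.

The depletion bound needs only the following assumptions:

- The operator $h$ is self-adjoint and $V$ is bounded. The latter may depend on time and on the past record, provided $\|S\|\le\mu^2\dot\Lambda(t)$ for a deterministic function $\Lambda$ with $\Lambda(0)=0$.
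- The initial state of atoms and cavity is invariant under permutations of the atoms and has finite photon-number moments.

An unbounded $h$ is removed by the interaction picture, which preserves $\|S\|$. Photon-number moments stay finite because the atoms act on the cavity as a drive of norm at most $N\|V\|$. The proof uses no commutation relation between $\hat a$ and $\hat a^\dagger$, so it also holds with any photon cutoff.

### Heterodyne record and reconstructed orbital

The conditional state obeys the standard heterodyne equation [7],

$$
d\rho=\big(-i[\hat H,\rho]+\kappa(2\hat a\rho\hat a^\dagger-\{\hat a^\dagger\hat a,\rho\})\big)dt+\mu\big(\delta\hat a\,\rho\,dW^*+\rho\,\delta\hat a^\dagger dW\big),\tag{S2}
$$

with $\delta\hat a=\hat a-\langle\hat a\rangle$, $dW\,dW^*=dt$ and $dW^2=0$. It preserves permutation invariance. The Itô form of Eq. (4), which also serves as its definition under feedback, is

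$$
d\phi=-\Big(ih+\frac{S}{2\mu^2}\Big)\phi\,dt-\frac i\mu\big(V\,dZ^*+V^\dagger dZ\big)\phi .\tag{S3}
$$

It conserves the norm. The projector $p=|\phi\rangle\langle\phi|$ evolves as

$$
dp=-i[h,p]\,dt-\frac i\mu\big([V,p]\,dZ^*+[V^\dagger,p]\,dZ\big)+\frac{G(p)}{\mu^2}\,dt,\tag{S4}
$$

$$
G(p)=VpV^\dagger+V^\dagger pV-\tfrac12\{S,p\}.\tag{S5}
$$

We write $q=1-p$ and use a subscript for the atom on which an operator acts, so that $D=\langle q_1\rangle$. We also use the seminorm $\|X\|_\rho=\langle X^\dagger X\rangle^{1/2}$, for which $|\langle X^\dagger Y\rangle|\le\|X\|_\rho\|Y\|_\rho$.

## SII. Derivation of the depletion bound

In this section, we compute the drift of $D$ exactly and deduce Eq. (5).

### Cancellation of the cavity-mediated terms

Set $C=[V,p]_1$ and $C'=[V^\dagger,p]_1$, and let $\doteq$ denote equality up to martingale increments. Itô's product rule gives three contributions to $d\,\mathrm{tr}(\rho p_1)$.

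Cavity loss, the cavity energy and the terms of the other atoms do not affect $p_1$. Hence the first contribution is

$$
\mathrm{tr}(p_1\,d\rho)\doteq i\big\langle[h,p]_1+\hat a^\dagger C+\hat aC'\big\rangle\,dt .\tag{S6}
$$

Inserting $dZ=\mu\langle\hat a\rangle dt+dW$ into Eq. (S4) gives the second,

$$
\mathrm{tr}(\rho\,dp_1)\doteq\Big(-i\langle[h,p]_1\rangle-i\langle\hat a^\dagger\rangle\langle C\rangle-i\langle\hat a\rangle\langle C'\rangle+\frac{\langle G(p)_1\rangle}{\mu^2}\Big)dt .\tag{S7}
$$

The third arises because the same noise enters $\rho$ and $p$:

$$
\mathrm{tr}(d\rho\,dp_1)=-i\big\langle\delta\hat a^\dagger\,C+\delta\hat a\,C'\big\rangle\,dt .\tag{S8}
$$

Here we used that $\hat a$ commutes with atomic operators. Equation (S7) cancels the mean-field part of Eq. (S6), and Eq. (S8) cancels the remaining atom–cavity correlations. We are left with the identity

$$
dD=-\mu^{-2}\,\mathrm{tr}\big[\rho_1G(p)\big]\,dt+d\mathcal M .\tag{S9}
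$$

Since $D$ and its drift are bounded, the local martingale $\mathcal M$ is bounded on finite intervals and is a martingale.

### Bounds for single runs

The first two terms of $G(p)$ are positive, so $G(p)\ge-\tfrac12\{S,p\}\ge-\|S\|$. The drift of $D$ is therefore at most $\dot\Lambda$, and

$$
\mathbb E\,D(t)\le D(0)+\Lambda(t).\tag{S10}
$$

For $s\le t$, the process $X_s=D(s)+\Lambda(t)-\Lambda(s)$ is a nonnegative supermartingale with $X_s\ge D(s)$. The maximal inequality $\mathbb P[\sup_sX_s\ge y]\le\mathbb E X_0/y$ [22] then yields

$$
\mathbb P\Big[\sup_{s\le t}D(s)\ge y\Big]\le\frac{D(0)+\Lambda(t)}{y}.\tag{S11}
$$

By Eq. (S1), we may take $\dot\Lambda=\eta^2/(\kappa\epsilon)$. Setting $D(0)=0$, as we do from now on, proves Eq. (5).

## SIII. Populations and currents

In this section, we convert the depletion bound into errors of observable quantities.

### Fluctuations of one-body observables

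For a state $\varrho$ and a rank-one projector $P$, one has $\|\varrho-P\|_1\le2\sqrt{1-\mathrm{tr}\,\varrho P}$ [23]. Together with $1-p_1p_2\le q_1+q_2$, this gives the one-atom and two-atom distances stated in the main text.

For any bounded one-atom operator $B$, not necessarily Hermitian, let $\beta=\langle\phi|B|\phi\rangle$ and $\delta B=N^{-1}\sum_i(B_i-\beta)$. We show that

$$
\|\delta B\|_\rho\le3\|B\|\sqrt{D+1/N}.\tag{S12}
$$

Decompose $B-\beta=(B-\beta)q+K$, with $K=qBp$. By the triangle inequality, the first part contributes at most $2\|B\|\sqrt D$. For the second part, permutation invariance gives

$$
\Big\|\frac1N\sum_iK_i\Big\|_\rho^2=\frac{\langle K_1^\dagger K_1\rangle}{N}+\frac{N-1}{N}\langle K_1^\dagger K_2\rangle .
$$

Since $K_1^\dagger K_2=q_2K_1^\dagger K_2q_1$, the last expectation has modulus at most $\|B\|^2D$. This part thus contributes at most $\|B\|\sqrt{D+1/N}$, which proves Eq. (S12). Choosing $B=\Pi-\tfrac12$, squaring and averaging over records gives Eq. (6).

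### Bond currents

With $T=\hat a^\dagger V+\hat aV^\dagger$, the tunneling term changes the population of site $r'$ at the rate

$$
i[T,\Pi_{r'}]=-i\sum_r(\Pi_{r'}T\Pi_r-\Pi_rT\Pi_{r'}).
$$

Each summand equals $\hat a^\dagger B_b+\hat aB_b^\dagger$, which identifies the current operator. Its atomic part has norm $\|B_b\|=\eta/\sqrt8$. Inserting the record into Eq. (7) gives

$$
Q_b-Q_b^\phi=2\,\mathrm{Re}\int_{t_1}^{t_2}\langle\hat a^\dagger\,\delta B_b\rangle\,dt-\frac2\mu\,\mathrm{Re}\int_{t_1}^{t_2}\langle\phi|B_b|\phi\rangle\,dW^* .\tag{S13}
$$

By Eq. (S12), the integrand of the first term satisfies

$$
2|\langle\hat a^\dagger\delta B_b\rangle|\le6\|B_b\|\sqrt{\langle\hat a^\dagger\hat a\rangle\,(D+1/N)}.
$$

The Cauchy–Schwarz inequality over records bounds its mean by $6\,t_{\rm rms}\sqrt{\Lambda+1/N}$. By the Itô isometry, the mean square of the second term is at most

$$
\frac{2}{\mu^2}\int_{t_1}^{t_2}\|B_b\|^2dt=\frac{\Lambda(t_2)-\Lambda(t_1)}8 .
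$$

This proves Eq. (8).

For real weights $|w_b|\le1$, each row and column of $\sum_bw_bB_b$ has at most four nonzero entries, each of modulus at most $\eta/\sqrt8$. Its norm is therefore at most $4\eta/\sqrt8$, which gives the statement on signed sums.

## SIV. Optimality of the bound

In this section, we solve the pinned configuration and derive Eq. (9).

### Conditional state of pinned atoms

We restrict the motion to the two points $x=0$, $kz=\mp\pi/4$, and set $h=0$. At these points, $V=-\eta(\sigma_+\pm\sigma_-)$. Thus $V$ is normal, with eigenvalues $\eta\nu$ for $\nu\in\{\pm1,\pm i\}$, and $S=2\eta^2$. Every atom starts in spin $|0\rangle$ and in an equal superposition of the two points, so each $\nu$ has weight $1/4$. The cavity starts in vacuum.

The sum $\zeta=\sum_i\nu_i$ is conserved and drives the cavity linearly. For given $\zeta$, the cavity and its outputs are in a multimode coherent state. The cavity amplitude is $\zeta A$ and the overall phase is $e^{i|\zeta|^2\theta}$, where

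$$
\dot A=(i\Delta_c-\kappa)A-i\eta,\qquad A(0)=0,\qquad\theta=-\eta\int_0^t\mathrm{Re}A\,ds .\tag{S14}
$$

The detected light contains $|\zeta|^2\lambda$ photons. The lost light and the cavity together contain $|\zeta|^2\lambda_u$ photons. Here,

$$
\lambda=2\kappa\epsilon\int_0^t|A|^2ds,\qquad\lambda_u=|A(t)|^2+2\kappa(1-\epsilon)\int_0^t|A|^2ds .
$$

Integrating $d|A|^2/dt=-2\kappa|A|^2-2\eta\,\mathrm{Im}A$ gives $\lambda+\lambda_u=-2\eta\int_0^t\mathrm{Im}A\,ds$. Consequently,

$$
(\lambda+\lambda_u)^2+4\theta^2=4\eta^2\Big|\int_0^tA\,ds\Big|^2 .\tag{S15}
$$

Only the temporal mode $A(s)$ of the detected light depends on $\zeta$. Heterodyning projects this mode onto a coherent state $|Y\rangle$, with amplitude proportional to $\langle Y|\sqrt\lambda\,\zeta\rangle$.

Let $w(\zeta_0)$ be the distribution of $\zeta_0=\nu_2+\dots+\nu_N$. For the element $\nu\nu'$ of $\rho_1$, put $\delta=\nu-\nu'$ and $\bar\zeta=\zeta_0+(\nu+\nu')/2$. We use the coherent-state overlap $\langle\gamma'|\gamma\rangle=\exp(-|\gamma-\gamma'|^2/2+i\,\mathrm{Im}\,\gamma'^*\gamma)$. The element then contains three factors:

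- The dynamical phase gives $\exp(2i\theta\,\mathrm{Re}\,\bar\zeta^*\delta)$.
- The unobserved light gives $\exp(-\lambda_u|\delta|^2/2+i\lambda_u\,\mathrm{Im}\,\bar\zeta^*\delta)$.
- The detected light gives $\exp(-|Y-\sqrt\lambda\,\bar\zeta|^2-\lambda|\delta|^2/4)$, times a phase independent of $\zeta_0$.

With $\xi=(2\theta-i\lambda_u)\delta$, we obtain, up to a common normalization,

$$
|(\rho_1)_{\nu\nu'}|\propto e^{-(\lambda/4+\lambda_u/2)|\delta|^2}\,\Big|\sum_{\zeta_0}w(\zeta_0)\,e^{-|Y-\sqrt\lambda\,\bar\zeta|^2+i\,\mathrm{Re}\,\bar\zeta^*\xi}\Big| .\tag{S16}
$$

### Limit of large atom number

The variable $\zeta_0$ is a simple random walk and lies on a shifted square lattice of spacing $\sqrt2$. On this lattice, the local limit theorem gives $Nw(\zeta_0)=(2/\pi)e^{-|\zeta_0|^2/N}+o(1)$ uniformly.

We keep $t$ fixed and restrict to $|Y|\le R\sqrt{\lambda N}$. By Chebyshev's inequality, the excluded records have probability at most $R^{-2}+o(1)$. The Gaussian in Eq. (S16) has a width independent of $N$, so $Nw$ can be replaced by its value at the center, with a uniformly vanishing error. This value is bounded away from zero and drops out upon normalization.

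By Poisson summation, the modulus of the remaining sum is

$$
\frac{\pi}{2\lambda}\Big[e^{-|\xi|^2/4\lambda}+O\Big(\sum_{g\ne0}e^{-|\xi-g|^2/4\lambda}\Big)\Big],
$$

where $g$ runs over the dual lattice, of spacing $\sqrt2\,\pi$. From $|A|\le\eta/\kappa$ and Eq. (S15), we have $\lambda\le2\Lambda$ and $|\xi|\le4\Lambda\le1$. The terms with $g\neq0$ are therefore $O(e^{-1/\Lambda})$.

Using Eq. (S15) again, the exponents combine to

$$
\Big(\frac\lambda4+\frac{\lambda_u}2+\frac{4\theta^2+\lambda_u^2}{4\lambda}\Big)|\delta|^2=\frac{\tilde\Lambda}{2}|\delta|^2,\qquad
\tilde\Lambda=\frac{\eta^2}{\kappa\epsilon}\,\frac{\big|\int_0^tA\,ds\big|^2}{\int_0^t|A|^2ds}.
$$

Since $A(s)\propto1-e^{(i\Delta_c-\kappa)s}$, we have $\tilde\Lambda=\Lambda[1-O(1/\kappa t)]$, uniformly in $\Delta_c$. After normalization,

$$
|(\rho_1)_{\nu\nu'}|=\tfrac14e^{-\tilde\Lambda|\nu-\nu'|^2/2}+O(e^{-1/\Lambda})+o(1).\tag{S17}
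$$

The values $|\nu-\nu'|^2=0,2,4$ occur 4, 8 and 4 times, respectively. Every orbital $\chi$ therefore satisfies

$$
\langle\chi|\rho_1|\chi\rangle\le\sqrt{\mathrm{tr}\rho_1^2}=\frac{1+e^{-2\tilde\Lambda}}2+O(e^{-1/\Lambda})+o(1).\tag{S18}
$$

Averaging over records and taking $N\to\infty$, followed by $R\to\infty$, proves Eq. (9).

## SV. Interactions and imperfections

In this section, we treat three effects that are absent from Eq. (1).

### Role of contact interactions

Let $U$ be bounded, self-adjoint and symmetric under exchange. We add the Hartree term $h^\phi=\mathrm{tr}_2(U_{12}p_2)$ to $h$ in Eq. (4). The cancellation in Sec. SII is unchanged. With $F=U_{12}-h_1^\phi$, the drift of $D$ gains the term $-2\,\mathrm{Im}\langle p_1Fq_1\rangle$.

Following Pickl [18], we insert $1=p_2+q_2$ on both sides of $F$, which gives four terms:

1. The term $\langle p_1p_2Fq_1p_2\rangle$ vanishes, because $p_2Fp_2=0$.
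2. The term $\langle p_1q_2U_{12}q_1p_2\rangle$ is real by permutation invariance and does not contribute.
3. The term $\langle p_1q_2Fq_1q_2\rangle$ has modulus at most $2\|U\|D$.
4. The term $\langle p_1p_2U_{12}q_1q_2\rangle$ equals $\langle X^\dagger q_1\rangle$, with $X=(N-1)^{-1}\sum_{j\ge2}q_jU_{1j}p_1p_j$.

In $\langle X^\dagger X\rangle$, each diagonal term is at most $\|U\|^2$. In each cross term, one projector $q_j$ can be moved to the far left and the other to the far right, which bounds it by $\|U\|^2D$. Thus $\|X\|_\rho^2\le\|U\|^2[D+1/(N-1)]$, and the fourth term has modulus at most $\|U\|[D+1/(2N-2)]$.

Altogether,

$$
\frac{d}{dt}\mathbb E D\le\dot\Lambda+6\|U\|\,\mathbb E D+\frac{\|U\|}{N-1},\tag{S19}
$$

and Grönwall's inequality gives Eq. (10). Up to a constant, the interaction of Ref. [6] is $-(u/2)\sum_r\hat n_r^2$. It corresponds to $U=-u(N-1)\sum_r\Pi_r\otimes\Pi_r$, so $\|U\|=u(N-1)$.

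### Single-atom decoherence

Suppose each atom has an additional Lindblad generator $\mathcal L_1$ with bounded jump operators, such as spin dephasing. It can be realized by a unitary coupling of each atom to its own bath [24]. We count this bath as part of the atom. In the interaction picture of the atom–bath evolution, $V$ remains bounded with the same $\|S\|$, so Sec. SII applies to the enlarged orbital.

The partial trace $\varrho$ of this orbital obeys Eq. (S4), with $p$ replaced by $\varrho$ and with $\mathcal L_1\varrho\,dt$ added. Fidelity cannot decrease under a partial trace. Equation (5) therefore holds with $1-D$ replaced by the squared Uhlmann fidelity between $\rho_1$ and $\varrho$. Equations (6)–(8) hold with expectations taken in $\varrho$.

### Errors in the Hamiltonian

Suppose the true Hamiltonian contains an extra term $\sum_i\delta H_i$, where $\delta H_i$ acts on atom $i$ and the cavity. Examples are a miscalibrated $\omega_0$ or $\eta$, and a momentum-dependent dispersive shift. The additional drift of $D$ is $i\langle[\delta H_1,q_1]\rangle\le2\sqrt D\,\|\delta H_1\|_\rho$.

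Set $f=(\mathbb E\langle\delta H_1^2\rangle)^{1/2}$. Then

$$
\mathbb E D(t)\le E(t)\equiv\Lambda(t)+2\int_0^tf\sqrt{\mathbb E D}\,ds .
$$

Since $E\ge\Lambda$ and $E\ge\mathbb E D$, we have $d\sqrt E/dt\le\dot\Lambda/(2\sqrt\Lambda)+f$. Integration gives

$$
\sqrt{\mathbb E D(t)}\le\sqrt{\Lambda(t)}+\int_0^tf\,ds .\tag{S20}
$$

## References

[1] F. Mivehvar, F. Piazza, T. Donner, and H. Ritsch, Adv. Phys. **70**, 1 (2021).

[2] B. Gadway, Phys. Rev. A **92**, 043606 (2015).

[3] A. Impertro *et al.*, *Local readout and control of current and kinetic energy operators in optical lattices*, arXiv:2312.13268.

[4] C. Laflamme, D. Yang, and P. Zoller, Phys. Rev. A **95**, 043843 (2017).

[5] K. T. Geier, J. Reichstetter, and P. Hauke, arXiv:2106.12599.

[6] R. Rosa-Medina, F. Ferri, F. Finger, N. Dogra, K. Kroeger, R. Lin, R. Chitra, T. Donner, and T. Esslinger, Phys. Rev. Lett. **128**, 143602 (2022), arXiv:2108.11888.

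[7] H. M. Wiseman and G. J. Milburn, *Quantum Measurement and Control* (Cambridge University Press, 2010), Chap. 4.

[8] R. van Handel and H. Mabuchi, arXiv:quant-ph/0503222.

[9] R. L. Cook, C. A. Riofrío, and I. H. Deutsch, arXiv:1406.4482.

[10] M. D. Lee and J. Ruostekoski, arXiv:1407.8090.

[11] Z. Li, A. Delmonte, and R. Fazio, arXiv:2604.21574.

[12] X. H. H. Zhang, D. Malz, and P. Rabl, arXiv:2505.13401.

[13] F. Carollo and I. Lesanovsky, Phys. Rev. Lett. **126**, 230601 (2021); arXiv:2403.17163, Theorem 1.

[14] G. Guo, arXiv:2606.29557; V. N. Kolokoltsov, arXiv:2607.08507.

[15] F. Hernández, D. Ranard, and C. J. Riedel, arXiv:2307.05326.

[16] L. M. Pecora and T. L. Carroll, Phys. Rev. Lett. **64**, 821 (1990).

[17] M. Hiller, M. Rehn, F. Petruccione, A. Buchleitner, and T. Konrad, arXiv:1206.6702.

[18] P. Pickl, Lett. Math. Phys. **97**, 151 (2011).

[19] D. Kafri, J. M. Taylor, and G. J. Milburn, New J. Phys. **16**, 065020 (2014); S. S. Szigeti, A. R. R. Carvalho, J. G. Morley, and M. R. Hush, Phys. Rev. Lett. **113**, 020407 (2014).

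[20] E. Wong and M. Zakai, Ann. Math. Stat. **36**, 1560 (1965).

[21] K. Kroeger *et al.*, New J. Phys. **22**, 033020 (2020).

[22] D. Revuz and M. Yor, *Continuous Martingales and Brownian Motion* (Springer, 1999), Chap. II.

[23] C. A. Fuchs and J. van de Graaf, IEEE Trans. Inf. Theory **45**, 1216 (1999).

[24] R. L. Hudson and K. R. Parthasarathy, Commun. Math. Phys. **93**, 301 (1984).
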